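\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Real}{Re}
\newcommand{\mf}{\mathfrak}
\newcommand{\fg}{\mf g}\newcommand{\fh}{\mf h}\newcommand{\fb}{\mf b}
\newcommand{\fp}{\mf p}\newcommand{\fl}{\mf l}\newcommand{\fu}{\mf u}
\newcommand{\fk}{\mf k}\newcommand{\fs}{\mf s}\newcommand{\ft}{\mf t}
\newcommand{\fm}{\mf m}\newcommand{\fq}{\mf q}
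\newcommand{\oa}{{\bar 0}}\newcommand{\ob}{{\bar 1}}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cA}{\mathcal A}
\newcommand{\bR}{\mathbf R}\newcommand{\ba}{\mathbf a}\newcommand{\sN}{\mathsf N}
\newcommand{\la}{\lambda}\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}\newcommand{\half}{\tfrac12}

\title[Ringel duality and projective-injective modules]{Ringel duality and projective-injective modules for arbitrary classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ringel duality for every parabolic category $\cO$ of every classical Lie superalgebra, with no assumption on the Levi or the Cartan subalgebra. We then classify the projective-injective modules in all of these categories, for arbitrary complex highest weights. The central case is the queer Lie superalgebra. We show that the Gelfand--Kirillov dimensions of its simple highest weight modules are given by Robinson--Schensted correspondences of types $A$, $B$ and $C$.
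\end{abstract}

\maketitle

\section*{Introduction}

Much of the representation theory of Lie superalgebras takes place in the BGG category $\cO$ and its parabolic variants. These categories can be defined for every \emph{classical} Lie superalgebra, that is, for every finite-dimensional $\fg=\fg_\oa\oplus\fg_\ob$ on which $\fg_\oa$ acts semisimply. Besides the basic Lie superalgebras, this class contains the queer and periplectic series and many non-simple algebras, such as the Takiff superalgebras. Its members need not have an invariant form, a Chevalley anti-involution or an even Cartan subalgebra, and general results usually assume at least one of these.

Ringel duality \cite{Ri} exchanges projective and tilting modules, and so expresses tilting characters through composition multiplicities. Soergel \cite{So} and Brundan \cite{Br1} established it for graded Lie algebras and superalgebras which are generated in degrees $-1,0,1$ and have a semi-infinite character; see also \cite{Ma}. Chen, Cheng and Coulembier \cite[Theorem 3.7]{CCC} used twisting functors to dispense with these conditions for classical Lie superalgebras. Their theorem requires the parabolic subalgebra to be \emph{reduced}, meaning that the Levi subalgebra is purely even. This excludes every $\fg$ whose Cartan subalgebra has an odd part, as well as many parabolic decompositions of the periplectic Lie superalgebra.

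For a reductive Lie algebra, Irving \cite{Ir} proved that a simple module in parabolic category $\cO$ has an injective projective cover precisely when its Gelfand--Kirillov dimension is maximal. Explicit forms of this condition are given in \cite{BZ}. Irving's criterion was carried over to superalgebras in \cite{Ma} and \cite[Theorem 4.4]{CCC}. For simple $\fg$, the resulting highest weights were found in \cite[\S4.3]{CCC} for the full category $\cO$ and integral weights, by a method which does not extend to parabolic categories. Recently Jiang \cite{Ji} computed the Gelfand--Kirillov dimensions of simple highest weight modules for basic Lie superalgebras. For $\fq(n)$, the closest results that we know of are the classification of bounded highest weight modules by Gorelik and Grantcharov \cite{GG}, and the description of primitive ideals in the generic region by Coulembier and Mazorchuk \cite{CM}.

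The aim of this paper is to remove all restrictions from the Ringel duality and from the classification of projective-injective modules in \cite{CCC}. There are three main results.
\begin{itemize}
\item Ringel duality and the tilting character formula hold for every parabolic decomposition of every classical Lie superalgebra (Theorem \ref{thm:ringel}).
\item The Gelfand--Kirillov dimension of every simple highest weight $\fq(n)$-module is given by an explicit formula (Theorem \ref{thm:queer}). For integer and half-integer weights, Schensted's insertion must be replaced by Lecouvey's insertions of types $B$ and $C$.
\item The highest weights of the projective-injective modules are determined for every classical Lie superalgebra, every parabolic subalgebra and all complex weights (Theorem \ref{thm:class}). In one sporadic case the answer is a short finite procedure and not a closed formula.
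\end{itemize}
We do not compute irreducible characters, and none of our results depends on knowing them.

Our Ringel duality functor is the homological duality $\Ext_{U(\fg)}(-,U(\fg))$. Its effect on induced modules is known \cite{Ke,Ch}, and it was studied on a thick category $\cO$ of a Lie algebra in \cite{Ku}. For $\fq(n)$ we adapt Vogan's generalised $\tau$-invariant \cite{Vo}, using the star action of \cite{GG} and its relation to twisting functors from \cite{CM}. The types $B_\infty$ and $C_\infty$ are already known to be connected with $\fq(n)$ through translation functors \cite{Br2,BD}. The idea of using a separate Borel subalgebra for each simple ideal of $\fg_\oa$ appears, for basic $\fg$, in \cite{Ji}.

The paper is organised as follows. Section \ref{sec:prel} fixes notation and treats odd reflections in general. Ringel duality is proved in Section \ref{sec:ringel}. In Section \ref{sec:irving} we state Irving's criterion in the form that we need. Section \ref{sec:queer} deals with Knuth moves and $\fq(n)$, and Section \ref{sec:class} contains the classification.

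\section{Preliminaries}\label{sec:prel}

We work over $\C$. Modules are $\Z_2$-graded and morphisms are even. Throughout, $\fg$ is a classical Lie superalgebra and $U=U(\fg)$. The undecorated functors $\Res$, $\Ind$ and $\Coind$ act between $\fg$-modules and $\fg_\oa$-modules. We have $\Res\Ind N\cong S(\fg_\ob)\otimes N$, where the supersymmetric algebra $S(\fg_\ob)$ is finite dimensional. By \cite[Theorem 2.2]{BF}, for any finite-dimensional Lie superalgebra we have
\begin{equation}\label{eq:BF}
\Ind\;\cong\;\Coind(S^{top}\fg_\ob\otimes-).
\end{equation}

\subsection{Parabolic category $\cO$}
Fix Cartan and Borel subalgebras $\fh_\oa\subset\fb_\oa$ of $\fg_\oa$, and let $\fg^\gamma$ denote the weight spaces of $\fg$. For an $\fh_\oa$-stable subspace $\fk$ put $\rho(\fk)=\half\sum_\gamma(\dim\fk^\gamma_\oa-\dim\fk_\ob^\gamma)\gamma$.

Given $H\in\fh_\oa$, we call $\Real\nu(H)$ the \emph{degree} of a weight $\nu$. Collecting the weight spaces of negative, zero and positive degree gives a \emph{parabolic decomposition} $\fg=\fu^-\oplus\fl\oplus\fu^+$. We put $\fp=\fl\oplus\fu^+$ and $\fp^-=\fl\oplus\fu^-$, and always assume $\fb_\oa\subset\fp$. The Levi subalgebra $\fl$ is classical and may have an odd part. If $\fl=\fg^0$, then $\fp$ is a \emph{Borel subalgebra}.

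The category $\cO=\cO(\fg,\fp_\oa)$ consists of the finitely generated $\fg$-modules which are semisimple over $\fh_\oa$ and locally finite over $\fp_\oa$. Its objects have finite length, even over $\fg_\oa$, and are finitely generated over $U(\fu^-)$. By \eqref{eq:BF}, both $\Ind$ and $\Res$ preserve projective and injective objects. The projective objects of $\cO$ are the direct summands of the modules $\Ind P_0$ with $P_0$ projective. The restricted dual $M^\circledast=\bigoplus_\nu M_\nu^*$ gives an anti-equivalence between $\cO(\fg,\fp_\oa)$ and $\cO(\fg,\fp_\oa^-)$.

By an \emph{$\fl$-module} in Section \ref{sec:ringel} we mean a finite-dimensional one which is semisimple over $\fh_\oa$. Among these, projective and injective modules coincide, by \eqref{eq:BF}. Taking the component of top degree is a bijection from the simple objects of $\cO$ to the simple $\fl$-modules. We denote its inverse by $S\mapsto L(S)$, and the projective cover of $L(S)$ by $P(S)$.

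For a Borel subalgebra $\fb$, the simple objects of $\cO(\fg,\fb_\oa)$ are, up to parity, the highest weight modules $L(\la)=L_\fg(\la)$ with $\la\in\fh_\oa^*$. If $\fb\subset\fp$, then the top component of $L(\la)$ is $L_\fl(\la)$, and $L(\la)$ is a quotient of $\Ind_\fp^\fg L_\fl(\la)$. Characters are taken without regard to parity.

\begin{lem}\label{lem:ideal}
Let $\fk$ be an ideal of $\fg$ containing $[\fg_\oa,\fg_\oa]$ and an element $H$ that defines $\fb$. Then every $\fk$-composition factor of $L_\fg(\la)$ is isomorphic to $L_\fk(\la)$, up to parity.
\end{lem}
\begin{proof}
The module $L_\fg(\la)$ has finite length over $\fk$. It is a quotient of $\Ind_\fk^\fg L'$ for a simple $\fk$-submodule $L'$. This induced module has a $\fk$-filtration with quotients $S^j(\fg/\fk)\otimes L'$, and $\fk$ acts trivially on $\fg/\fk$. So all composition factors are copies of $L'$ up to parity. One of them is $L_\fk(\la)$.
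\end{proof}

\subsection{Odd reflections}
The following two facts are versions of well-known results, cf.\ \cite{PS}.

\begin{lem}\label{lem:cliff}
Suppose that $[\fg_\ob,\fg_\ob]$ is central in $\fg$. Let $V$ be the quotient of $\fg_\ob$ by the kernel of the form $\la([\cdot,\cdot])$. Let $\gamma_1,\dots,\gamma_r$ be the positive weights of $V$, with multiplicities, and put $\omega=\half\sum_i\gamma_i$. Then
$$\Res L(\la)\cong S\otimes L_{\fg_\oa}(\la-\omega),$$
where $\ch S$ is a positive multiple of $\prod_i(e^{\gamma_i/2}+e^{-\gamma_i/2})$.
\end{lem}
\begin{proof}
The kernel of the form is $\fg_\oa$-stable, and its action on $L(\la)$ anticommutes with that of $\fg_\ob$. It therefore generates a nilpotent ideal in the image of $U$, and acts as zero. Thus $\fg_\ob$ acts through the Clifford superalgebra $Cl(V)$. Let $q\colon\fg_\oa\to\mf{so}(V)\subset Cl(V)$ be the natural map. The operators $x-q(x)$ form a representation of $\fg_\oa$ commuting with $Cl(V)$. Hence $L(\la)\cong S\otimes M$ for a simple $Cl(V)$-module $S$ and a simple $\fg_\oa$-module $M$. The spin module $S$ has the stated character, so $M$ has highest weight $\la-\omega$.
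\end{proof}

Two Borel subalgebras with even part $\fb_\oa$ are joined by a path of elements $H$ which crosses the hyperplanes $\Real\gamma(H)=0$ one at a time, and crosses none that belongs to an even root.

\begin{cor}\label{cor:odd}
At such a crossing, the highest weight $\la$ of a simple module is replaced by $\la-\sum_\gamma r_\gamma\gamma$. The sum runs over the roots which turn from positive to negative, and $r_\gamma$ is the rank of the pairing $\la([\cdot,\cdot])$ on $\fg^\gamma\times\fg^{-\gamma}$.
\end{cor}
\begin{proof}
Let $\fl$ be the Levi subalgebra at the crossing, so that $\fl_\oa=\fh_\oa$. For odd weight vectors $x,y,z\in\fl$ with $[x,y]\ne0$ and $z$ of non-zero weight $\gamma$, we claim that $\gamma([x,y])=0$. If $x,y$ have weight zero, then $[x,z]=[y,z]=0$, and the Jacobi identity gives the claim. Otherwise $[x,x]=0$, so $[[x,y],x]=0$, and $\gamma$ is proportional to the weight of $x$. Thus $[\fl_\ob,\fl_\ob]$ is central in $\fl$. By Lemma \ref{lem:cliff}, the weight of $L_\fl(\la)$ which is highest after the crossing is $\la-2\omega$.
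\end{proof}

\section{Ringel duality}\label{sec:ringel}

In this section the parabolic decomposition of $\fg$ is arbitrary.

\subsection{Tilting modules}
For an $\fl$-module $E$ and for $M\in\cO$ we put
$$\Delta(E)=\Ind_\fp^\fg E,\qquad \nabla(E)=(\Ind_{\fp^-}^\fg E^*)^\circledast,\qquad \ov M=M/\fu^-M .$$
The $\fl$-module $\ov M$ is the direct sum of its components $\ov M_t$ of degree $t$. Adjunction gives
\begin{equation}\label{eq:adj}
\Hom_\fg(M,\nabla(E))\cong\Hom_\fl(\ov M,E).
\end{equation}
Let $\cF\subset\cO$ be the full subcategory of modules having a finite filtration with quotients of the form $\Delta(E)$. Such a filtration is a \emph{standard flag} if every $E$ is projective. A \emph{costandard flag} has quotients $\nabla(E)$ with $E$ injective. A module with flags of both kinds is \emph{tilting}. For purely even $\fl$ these are the usual notions; compare \cite{Br1,Ma} for the general case.

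\begin{lem}\label{lem:flags}
\begin{enumerate}[(i)]
\item A module $M\in\cO$ lies in $\cF$ if and only if it is projective over $U(\fu^-)$. It then has a filtration with quotients $\Delta(\ov M_t)$, and it has a standard flag if and only if $\ov M$ is projective.
\item If $M\in\cF$ and $N$ has a costandard flag, then $\Ext^1_\cO(M,N)=0$.
\item The functor $\Ind$ preserves the existence of standard flags and of costandard flags.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Modules in $\cF$ are free over $U(\fu^-)$. Conversely, if $M$ is projective over $U(\fu^-)$, then it is graded free, and a basis of its top component $M_t\cong\ov M_t$ is part of a homogeneous free basis. So $\Delta(M_t)\to M$ is injective with free cokernel, and we use induction on $\dim\ov M$. The last claim holds because $M\mapsto\ov M$ is exact on $\cF$.

(ii) Consider an extension $0\to\nabla(E')\to X\to\Delta(E)\to0$ with $E'$ injective. As $\Delta(E)$ is free, $\ov{\nabla(E')}$ embeds in $\ov X$. So the canonical map $\ov{\nabla(E')}\to E'$ extends to $\ov X$. By \eqref{eq:adj}, this extension gives a splitting.

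(iii) Induction sends a parabolic Verma module $\Ind_{\fp_\oa}^{\fg_\oa}E$ to $\Ind_\fp^\fg(\Ind_{\fp_\oa}^\fp E)$. The latter is free over $U(\fu^-)$, with coinvariants $\Ind_{\fl_\oa}^\fl(S(\fu_\ob^+)\otimes E)$, which is projective. Now use (i). The costandard case follows from $(\Ind N)^\circledast\cong\Coind(N^\circledast)$ and \eqref{eq:BF}.
\end{proof}

By (i) and its dual, both kinds of flag are inherited by direct summands. Hence projective modules have standard flags, and injective modules have costandard flags. Also, $\cF$ is closed under kernels of epimorphisms.

\subsection{The duality functor}
For a subalgebra $\fq\subset\fg$, let $\chi_\fq$ be the one-dimensional $\fq$-module of parity $\dim\fq_\ob$ on which $x$ acts by $-\mathrm{str}(\mathrm{ad}_\fq x)$. Below, $\Ext_U(M,U)$ is the $\Z_2$-graded $\Ext$ computed among all $U$-modules, made into a left module by the antipode. With $d=\dim\fp_\oa$, we define
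$$\bR M=\Ext^d_U(M,U)\otimes\chi_\fg^*,\qquad E^\dagger=E^*\otimes\chi_\fp\otimes\chi_\fg^* .$$
The twist $\chi_\fp\otimes\chi_\fg^*$ has weight $2\rho(\fu^-)$ and parity $\dim\fu^-_\ob$. The functor $\dagger$ is an involutive duality on $\fl$-modules, and it reverses the order of degrees.

Write $I_\fl(S)$ for the injective hull of a simple $\fl$-module $S$. For $M$ with a standard flag, the multiplicity $(M:\Delta(I_\fl(S)))$ is that of $I_\fl(S)$ as a summand of $\ov M$. Likewise we put $(M:\Delta(S))=[\ov M:S]$.

\begin{thm}\label{thm:ringel}
Let $\fg$ be a classical Lie superalgebra with an arbitrary parabolic decomposition.
\begin{enumerate}[(i)]
\item The functor $\bR$ is an exact contravariant autoequivalence of $\cF$, with $\bR^2\cong\mathrm{Id}$ and $\bR\Delta(E)\cong\Delta(E^\dagger)$.
\item It interchanges the projective modules and the tilting modules. The latter are the direct summands of the modules $\Ind T_0$, with $T_0$ tilting in $\cO(\fg_\oa,\fp_\oa)$. In particular they depend only on $\fp_\oa$.
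\item For each simple $\fl$-module $S$ there is a unique indecomposable tilting module $T(S)$ with top component $I_\fl(S)$, namely $T(S)=\bR P(S^\dagger)$. Every indecomposable tilting module is of this form, and for simple $S'$ we have
\begin{align*}
(T(S):\Delta(I_\fl(S')))&=[\nabla(S'^\dagger):L(S^\dagger)],\\
(T(S):\Delta(S'))&=[\nabla(I_\fl(S'^\dagger)):L(S^\dagger)].
\end{align*}
\end{enumerate}
\end{thm}

The proof uses the following form of Poincar\'e duality, see \cite{Ch}.

\begin{lem}\label{lem:PD}
Let $E$ be a finite-dimensional module over a subalgebra $\fq\subset\fg$. Then $\Ext^i_U(\Ind_\fq^\fg E,U)$ is zero for $i\ne\dim\fq_\oa$, and is $\Ind_\fq^\fg(E^*\otimes\chi_\fq)$ for $i=\dim\fq_\oa$.
\end{lem}
\begin{proof}
Since $U$ is free over the noetherian algebra $U(\fq)$, we have
\begin{equation}\label{eq:base}
\Ext^i_U(\Ind_\fq^\fg N,U)\cong\Ind_\fq^\fg\Ext^i_{U(\fq)}(N,U(\fq))
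\end{equation}
for finitely generated $N$. This and the tensor identity reduce the claim to computing $\Ext^i_{U(\fq)}(\C,U(\fq))$. By \eqref{eq:BF}, this space is $H^i(\fq_\oa,S^{top}\fq_\ob\otimes U(\fq_\oa))$. By Poincar\'e duality for $\fq_\oa$, it vanishes for $i\neq\dim\fq_\oa$, and otherwise equals $\Lambda^{top}\fq_\oa^*\otimes S^{top}\fq_\ob=\chi_\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ringel}]
(i) By Lemma \ref{lem:PD}, we have $\bR\Delta(E)\cong\Delta(E^\dagger)$, and $\Ext^i_U(M,U)=0$ for $M\in\cF$ and $i\neq d$. So $\bR$ is exact on $\cF$, and $\bR M$ is a $U$-module filtered by modules $\Delta(E)$.

To see that $\bR M\in\cF$, we must show that $\fh_\oa$ acts semisimply. Choose a resolution $Q_\bullet$ of $M$ by modules induced from finite-dimensional semisimple $\fh_\oa$-modules, and put $r=\dim\fh_\oa$. By Lemma \ref{lem:PD}, $\Ext^i_U(Q_j,U)$ vanishes for $i\ne r$ and is a weight module for $i=r$. Hence $\Ext^d_U(M,U)\cong H^{d-r}(\Ext^r_U(Q_\bullet,U))$ is a weight module.

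By \eqref{eq:BF}, the noetherian algebra $U$ has injective dimension at most $\dim\fg_\oa$ on either side. Therefore $\mathrm{RHom}_U(-,U)$ is an involutive duality on the bounded derived category of finitely generated modules. This gives $\bR^2\cong\mathrm{Id}$ on $\cF$, as the two twists by $\chi_\fg$ cancel.

(ii) Let $\bR_0$ be the corresponding functor for $\fg_\oa$, and let $P_0$ be projective in $\cO(\fg_\oa,\fp_\oa)$. By (i), the module $\bR_0P_0$ has a standard flag, and $\Ext^1(\Delta_0,\bR_0P_0)=0$ for every parabolic Verma module $\Delta_0$. By the usual criterion in a highest weight category, $\bR_0P_0$ is tilting. By \eqref{eq:base} we have $\bR\Ind P_0\cong\Ind(\bR_0P_0\otimes\chi_\fg^*)$. So $\bR$ sends projective modules to summands of modules $\Ind T_0$. All such summands are tilting, by Lemma \ref{lem:flags}(iii).

Conversely, let $T$ be tilting. Choose an epimorphism $P\to\bR T$ with $P$ projective. Its kernel $K$ lies in $\cF$, so we obtain an exact sequence $0\to T\to\bR P\to\bR K\to0$. This splits by Lemma \ref{lem:flags}(ii). Hence $\bR T$ is projective, which proves (ii).

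(iii) Applying $\bR$ to the filtration in Lemma \ref{lem:flags}(i) gives $\ov{\bR M}\cong\ov M{}^\dagger$ for $M\in\cF$. By \eqref{eq:adj},
$$\dim\Hom_\fl(\ov{P(S)},E)=[\nabla(E):L(S)].$$
Taking $E$ simple, and then injective, gives the two formulas. For simple $E$, the right-hand side is $1$ if $E\cong S$, and otherwise vanishes unless $E$ has strictly larger degree than $S$. So the component of lowest degree of $\ov{P(S^\dagger)}$ is the projective cover of $S^\dagger$. The top component of $\bR P(S^\dagger)$ is therefore $I_\fl(S)$. The remaining claims follow from (ii).
\end{proof}

\begin{rem}
Part (ii) says that the Ringel dual of $\cO$ is $\cO^{\mathrm{op}}$. A covariant statement is obtained by composing $\bR$ with the duality $\mathbf D$ of \cite[\S1.3]{CCC}. If $\fl$ is purely even and $w_0^\fp$ is the longest element of its Weyl group, then $I_\fl(S)=S$ and $L_\fl(\la)^\dagger=L_\fl(-w_0^\fp\la+2\rho(\fu^-))$. We thus recover \cite[Theorem 3.7 and Corollary 3.8]{CCC}.
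\end{rem}

\section{Projective-injective modules: general statement}\label{sec:irving}

Let $\fs$ be a simple ideal of $\fg_\oa$, with set of positive roots $\Phi^+(\fs)$. For a weight $\nu$ put
$$\ba_\fs(\nu)=|\Phi^+(\fs)|-\GK L_\fs(\nu).$$
This number is a value of Lusztig's $\ba$-function, and for classical $\fs$ it is computed by Robinson--Schensted insertion \cite{BX,BXX}. We regard it as known.

For a non-zero $M\in\cO(\fg,\fb_\oa)$, let $\ba_\fs(M)$ be the minimum of $\ba_\fs(\nu)$ over the simple $\fs$-subquotients $L_\fs(\nu)$ of $M$. It is unchanged by tensoring with a non-zero finite-dimensional module. Let $L$ be simple, and let $L_0$ be a simple submodule or quotient of $\Res L$. Then $L$ is a quotient of $\Ind L_0$ or a submodule of $\Coind L_0$. Hence
\begin{equation}\label{eq:sub}
\ba_\fs(L)=\ba_\fs(L_0),\qquad \GK L=\GK L_0=\sum_\fs\big(|\Phi^+(\fs)|-\ba_\fs(L)\big).
\end{equation}

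The next statement removes the reducedness assumption from the corresponding parts of \cite[Theorem 4.4]{CCC}, by the same method.

\begin{prop}\label{prop:irving}
For a simple $L\in\cO(\fg,\fp_\oa)$ with projective cover $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is injective;
\item $P$ is tilting;
\item $\GK L=\dim\fu^+_\oa$;
\item $\ba_\fs(L)=|\Phi^+(\fl\cap\fs)|$ for every simple ideal $\fs$ of $\fg_\oa$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\fg=\fg_\oa$ and arbitrary weights, the equivalence of (1)--(3) is Irving's theorem \cite{Ir}, see also \cite[\S9.14]{Hu}. In general, (1) implies (2) by the remarks after Lemma \ref{lem:flags}. Assume (2). By Theorem \ref{thm:ringel}(ii), $\Res P$ is projective and tilting. It contains the projective cover of a simple quotient of $\Res L$ as a summand, so (3) follows from \eqref{eq:sub}. Assume (3), and let $P_0$ be the projective cover of a simple submodule of $\Res L$. Then $P_0$ is injective by \eqref{eq:sub}, and $P$ is a summand of $\Ind P_0$. This gives (1). Finally, we always have $\ba_\fs(L)\ge|\Phi^+(\fl\cap\fs)|$, so (3) and (4) are equivalent by \eqref{eq:sub}.
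\end{proof}

It remains to compute $\ba_\fs(L(\la))$ from $\la$. The difficulty is that $L_{\fg_\oa}(\la)$ need be neither a submodule nor a quotient of $\Res L(\la)$.

\section{Knuth moves and the queer Lie superalgebra}\label{sec:queer}

In this section we assume that $[\fg_\oa,\fg_\oa]=\mf{sl}(n)$, with simple roots $\alpha_1,\dots,\alpha_{n-1}$, and we write $\ba$ for $\ba_{\mf{sl}(n)}$. Simple modules lie in $\cO(\fg,\fb_\oa)$ and are considered up to parity.

\subsection{Knuth moves}
Let $\alpha$ be a simple root, with negative root vector $f$. A module is \emph{$\alpha$-finite} if $f$ acts locally nilpotently, and \emph{$\alpha$-free} if $f$ acts injectively. The $f$-torsion of a module is a submodule, so a simple module $L$ has exactly one of these properties. Let $D(L)$ be the set of $\alpha$ for which $L$ is $\alpha$-finite, and let $\Phi^+_{D(L)}$ be the set of positive even roots in its span. Then $\ba(L)\ge|\Phi^+_{D(L)}|$. An even root is \emph{integral for $L$} if its coroot has integer eigenvalues on $L$.

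For $M\in\cO(\fg,\fb_\oa)$ put
$$\sN(M)=\ch M\cdot\prod_{\beta\in\Phi^+(\fg_\oa)}(e^{\beta/2}-e^{-\beta/2}).$$
This is a finite sum of exponentials, so the Weyl group acts on it. The elements $\sN(L)$ with $L$ simple are linearly independent. If $L$ is $\alpha$-finite, then $s_\alpha\sN(L)=-\sN(L)$.

The twisting functor $T_\alpha$ sends $M$ to the cokernel of the localisation map $M\to M[f^{-1}]$, twisted by the standard inner automorphism lifting $s_\alpha$. It preserves $\cO(\fg,\fb_\oa)$ and commutes with $\Res$. For $\alpha$-free $M$ it satisfies $\sN(T_\alpha M)=s_\alpha\sN(M)$; see \cite{AS,CM}. If $M'\subset M$ and $M$ is $\alpha$-free, the snake lemma shows that
\begin{equation}\label{eq:snake}
\ker(T_\alpha M'\to T_\alpha M)\text{ is isomorphic to the $f$-torsion of }M/M'.
\end{equation}
The twist can be ignored here, because $\alpha$-finite modules are integrable for the corresponding $\mf{sl}(2)$. The following lemma is essentially in \cite[\S5]{CM}.

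\begin{lem}\label{lem:twist}
Let $L$ be simple and $\alpha$-free. If $\alpha$ is not integral for $L$, then $T_\alpha L$ is simple. If $\alpha$ is integral for $L$, then $L$ occurs once in $T_\alpha L$ and all other composition factors are $\alpha$-finite.
\end{lem}
\begin{proof}
On modules with non-integral weights, $T_\alpha$ is exact and kills no non-zero module. As $\sN(T_\alpha^2L)=\sN(L)$, the module $T_\alpha L$ is simple.

In the integral case, $L$ is a direct sum of modules in category $\cO$ for the $\mf{sl}(2)$ attached to $\alpha$. No summand has a non-zero finite-dimensional submodule or quotient, since the locally finite parts of the simple modules $L$ and $L^\circledast$ are proper $\fg$-submodules. So the indecomposable summands are antidominant Verma modules and their projective covers. The functor $T_\alpha$ fixes the projective ones. It sends the Verma module of highest weight $-k-2$, for $k\geq0$, to the dual Verma module of highest weight $k$. Hence the quotient of $T_\alpha L$ by its largest $\alpha$-finite submodule has the character of $L$.
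\end{proof}

In the non-integral case we call $L\mapsto T_\alpha L$ a \emph{reflection}. Now let $\alpha,\beta$ be adjacent simple roots. Consider the simple modules for which both are integral. Let $X_\alpha$ consist of those which are $\alpha$-finite and $\beta$-free, and $X_\beta$ of those which are $\beta$-finite and $\alpha$-free.

\begin{lem}\label{lem:kappa}
For $L\in X_\alpha$, exactly one composition factor $\kappa L$ of $T_\beta L$, counted with multiplicity, lies in $X_\beta$. The resulting map $X_\alpha\to X_\beta$ and the analogous map $X_\beta\to X_\alpha$ are mutually inverse.
\end{lem}
\begin{proof}
Identify $L$ with $\sN(L)$, and work modulo the span of the simple modules which are both $\alpha$-finite and $\beta$-finite. By Lemma \ref{lem:twist} there are maps $A\colon\Z X_\alpha\to\Z X_\beta$ and $B\colon\Z X_\beta\to\Z X_\alpha$, with non-negative matrix entries, such that $s_\beta=1+A$ on $\Z X_\alpha$ and $s_\alpha=1+B$ on $\Z X_\beta$. For $L\in X_\alpha$ we find
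$$s_\alpha s_\beta s_\alpha L=L-AL-BAL,\qquad s_\beta s_\alpha s_\beta L=-L-2AL+BAL+ABAL .$$
The braid relation gives $BA=1$, and by symmetry $AB=1$. Mutually inverse matrices with non-negative integer entries are permutation matrices.
\end{proof}

We call $\kappa$ and its inverse \emph{Knuth moves}. They generate an equivalence relation on simple modules, whose classes are the \emph{Knuth classes}. The moves can be computed in rank at most two, as follows.

\begin{lem}\label{lem:levi}
Let $\fp\supset\fb$ be a parabolic subalgebra with Levi subalgebra $\fl$, and let $\alpha$ be a simple root of $\fl_\oa$. Then $L(\la)$ is $\alpha$-finite if and only if $L_\fl(\la)$ is. If $\mu$ and $\la$ have the same degree, then the coefficient of $\sN(L(\mu))$ in $s_\alpha\sN(L(\la))$ equals the corresponding coefficient for $\fl$. In particular, reflections and Knuth moves for roots of $\fl_\oa$ change highest weights exactly as they do for $\fl$.
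\end{lem}
\begin{proof}
The first claim holds because $L_\fl(\la)\subset L(\la)$. The component of top degree of $\sN(L(\la))$ is $e^{\rho(\fu_\oa^+)}$ times the analogous expression for $L_\fl(\la)$. The reflection $s_\alpha$ preserves degrees and fixes $\rho(\fu^+_\oa)$. Now compare the components of top degree in the expansion of $s_\alpha\sN(L(\la))$.
\end{proof}

We recall the case $\fg=\fg_\oa$. Label a simple module $L_0$ by its $\rho$-shifted highest weight $x=(x_1,\dots,x_n)$. It is $\alpha_i$-finite if and only if $x_i-x_{i+1}\in\Z_{>0}$. A reflection interchanges two neighbouring entries. The Knuth moves are the ordinary Knuth relations; see \cite{Vo}, or the proof of Lemma \ref{lem:qknuth} below with $\sigma_i$ a transposition. Split $x$ into subwords according to the cosets of $\Z$ in $\C$. Let $c_1,c_2,\ldots$ be the lengths of all the columns in the Robinson--Schensted tableaux of these subwords. Then by \cite{Jo,BX}
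\begin{equation}\label{eq:RS}
\ba(L_0)=\sum_j\binom{c_j}2 .
\end{equation}

Call a simple module \emph{sorted} if each of its integral even roots is in the span of its integral simple roots. In other words, the entries of its highest weight in each coset are consecutive. Any simple module can be sorted by reflections.

\begin{prop}\label{prop:max}
Reflections and Knuth moves preserve $\ba$. If $L$ is sorted, then $\ba(L)$ is the maximum of $|\Phi^+_{D(L')}|$ over all $L'$ in the Knuth class of $L$.
\end{prop}
\begin{proof}
For $\fg=\fg_\oa$ this follows from \eqref{eq:RS}. Indeed, the moves preserve the tableaux, and the maximum is attained at the concatenation of their column reading words.

In general, choose a simple submodule $L_0\subset\Res L$. It has the same integral roots as $L$, and $D(L_0)=D(L)$. So the same moves can be applied to $L$ and to $L_0$. By \eqref{eq:sub}, it suffices to show that after any move the new $\fg_\oa$-module is again a submodule of the new $\fg$-module. For reflections this follows from exactness.

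Let $L\in X_\alpha$, and let $Y$ be the image of $T_\beta L_0\to T_\beta L$. By Lemmas \ref{lem:twist} and \ref{lem:kappa}, the only $\alpha$-free composition factor of $T_\beta L$ is $\kappa L$, and that of $T_\beta L_0$ is $\kappa L_0$. By \eqref{eq:snake}, the kernel of the map is isomorphic to a subquotient of $\Res L$, so it is $\alpha$-finite. Hence $Y$ has exactly one $\alpha$-free composition factor, namely $\kappa L_0$.

Choose $\fg$-submodules $Z_2\subset Z_1\subset T_\beta L$ with $Z_1/Z_2\cong\kappa L$. Both $Z_2$ and $T_\beta L/Z_1$ are $\alpha$-finite. So $(Y\cap Z_1)/(Y\cap Z_2)$ is a $\fg_\oa$-submodule of $\kappa L$ which has $\kappa L_0$ as its only $\alpha$-free composition factor. Every simple submodule of it is $\alpha$-free, because $\kappa L$ is. Therefore $\kappa L_0\subset\Res\kappa L$.
\end{proof}

\subsection{The case $\fq(n)$}
Let $\fg=\fq(n)$ with its standard Borel subalgebra. We view weights as words $\la=(\la_1,\dots,\la_n)$, with no $\rho$-shift. A pair $(x,y)$ is a \emph{descent} if $x-y\in\Z_{>0}$ or $x=y=0$. The star action of \cite{GG} is given by the involutions $\sigma_i$ which act on the entries in positions $i,i+1$ by
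$$(x,y)\mapsto\begin{cases}(y,x)&\text{if }x+y\ne0,\\(y-1,x+1)&\text{if }x+y=0.\end{cases}$$

We attach a partition to each word $w$ of length $m$ with letters in a single coset $\cA$ of $\Z$ in $\C$. If $\cA\not\subset\half\Z$, it is the ordinary Robinson--Schensted shape of $w$.

If $\cA=\Z$ or $\cA=\half+\Z$, we use the Kashiwara operators $\tilde e_c$ of type $B_\infty$ or $C_\infty$ respectively, indexed by $c\in\half+\cA$ with $c\ge0$. Give a letter $x$ the sign $-$ if $|x+\half|=c$ and the sign $+$ if $|x-\half|=c$. For $c=\half$, give instead the letters $-1,0,1$ the pairs of signs $--$, $-+$, $++$. Repeatedly cancel neighbouring signs $+-$ in $w$. If a sign $-$ survives, then $\tilde e_c$ adds $1$ to the letter carrying the rightmost one.

Choose $r\in\cA$ with $r>m+\max_i|w_i|$, and apply operators $\tilde e_c$ with $c<r$ for as long as possible. The resulting word $w^+$ has positive letters. Indeed, a letter $x<r$ of $w^+$ must be preceded by $x+1$ or by $-x$. Since letters have only increased, induction on $j$ rules out $-x$ and shows that $w^+_j\ge r+1-j$. We attach to $w$ the Robinson--Schensted shape of $w^+$. Its rows count the letters $r,r-1,\ldots$ in $w^+$. It is the shape produced from $w$ by Lecouvey's insertion of type $B_\infty$ or $C_\infty$ \cite{Le3}, and so is independent of the choices.

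\begin{thm}\label{thm:queer}
Let $\la\in\C^n$. Apply operators $\sigma_i$ at neighbouring entries with non-integral difference, until the entries in each coset of $\Z$ are consecutive. Let $c_1,c_2,\ldots$ be the column lengths of all the partitions attached to the resulting subwords. Then
$$\GK L_{\fq(n)}(\la)=\binom n2-\sum_j\binom{c_j}2 .$$
\end{thm}

We first determine the moves.

\begin{lem}\label{lem:q2}
The module $L(\la)$ is $\alpha_i$-finite if and only if $(\la_i,\la_{i+1})$ is a descent. If $L(\la)$ is $\alpha_i$-free and $\sigma_i\la\ne\la$, then $L(\sigma_i\la)$ is a composition factor of $T_{\alpha_i}L(\la)$.
\end{lem}
\begin{proof}
Put $\alpha=\alpha_i$. By Lemma \ref{lem:levi}, we may pass to the Levi subalgebra $\fl$ with roots $\pm\alpha$. By Lemma \ref{lem:ideal}, characters change only by positive factors if we replace $\fl$ with the ideal $\fl_\oa+[\fl_\oa,\fl_\ob]$. The odd part of this ideal is a copy of $\mf{sl}(2)$, with bracket $[x,y]=\mathrm{tr}(xy)(E_{ii}+E_{i+1,i+1})$. So by Lemma \ref{lem:cliff}, $\ch L_\fl(\la)$ is a positive multiple of
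$$(e^{\alpha/2}+e^{-\alpha/2})\ch L_{\fl_\oa}(\la-\alpha/2)\ \text{ if }\la_i+\la_{i+1}\ne0,\qquad \ch L_{\fl_\oa}(\la)\ \text{ if }\la_i+\la_{i+1}=0 .$$
In both cases $\sigma_i$ corresponds to the dot action of $s_\alpha$ on the highest weight of the $\fl_\oa$-module. The claims now follow from the character formulas for $\mf{sl}(2)$.
\end{proof}

In particular, reflections act on highest weights by the $\sigma_i$.

\begin{lem}\label{lem:qknuth}
Let $(x,y,z)$ be three consecutive entries of $\la$ in the same coset, such that $(x,y)$ is a descent and $(y,z)$ is not. The corresponding Knuth move fixes the other entries, and replaces $(x,y,z)$ by
$$\begin{cases}
(-x-1,x+1,z)&\text{if }x+y=0\text{ and }z\le x,\\
(y,x,z)&\text{if }x+y\ne0\text{ and $(x,z)$ is a descent},\\
(-1,1,0)&\text{if }(x,y,z)=(0,-1,1),\\
(x,z-1,1-z)&\text{if }y+z=0,\ x<z\text{ and }(x,y,z)\ne(0,-1,1),\\
(x,z,y)&\text{in all other cases.}
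\end{cases}$$
\end{lem}
\begin{proof}
Other entries are fixed by Lemma \ref{lem:levi}. Say that a triple has type $i\in\{1,2\}$ if it has a descent in position $i$ only. Suppose that $u$ has type $1$, that $v$ has type $2$, and that $v=\sigma_1u$ or $v=\sigma_2u$. By Lemma \ref{lem:q2}, one of the two simple modules occurs in a twist of the other. So $v=\kappa u$ by Lemma \ref{lem:kappa}.

Now let $u=(x,y,z)$ have type $1$. There are three cases.
\begin{itemize}
\item Suppose that $x+y\ne0\ne y+z$. Then $\sigma_1u$ has type $2$ if $(x,z)$ is a descent, and $\sigma_2u$ has type $2$ otherwise.
\item Suppose that $x+y=0$. Then $\sigma_1u$ has type $2$ if $z\le x$, and $\sigma_2u=(x,z,y)$ has type $2$ if $z>x$.
\item Suppose that $y+z=0\neq x+y$, so that $z>0$ and $x\ne z$. If $x>z$, then $\sigma_1u$ has type $2$. If $x<z$, then $1-z\le x\le z-1$, and $\sigma_2u=(x,z-1,1-z)$ has type $2$ unless $x=z-1=0$.
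\end{itemize}
This proves the formula for all $u\ne(0,-1,1)$. The map $(x,y,z)\mapsto(-z,-y,-x)$ interchanges the two types, and interchanges $\sigma_1$ with $\sigma_2$. So every triple of type $2$ other than $(-1,1,0)$ is the image under $\kappa$ of some $u\neq(0,-1,1)$. As $\kappa$ is injective, $\kappa(0,-1,1)=(-1,1,0)$.
\end{proof}

Identify $\Z$ and $\half+\Z$ with the infinite alphabets of types $B$ and $C$ in \cite{Le3}, reversing the order. The descents are then the columns of height two, and the moves in Lemma \ref{lem:qknuth} are exactly the defining relations of Lecouvey's plactic monoids. The contraction relations of the finite rank monoids do not occur in infinite rank. We need the following known properties.

\begin{prop}[\cite{KN,Le1,Le2,Le3}]\label{prop:lec}
On words in $\Z$ or in $\half+\Z$, the operators $\tilde e_c$ preserve the positions of the descents. If $w$ and $w'$ are related by one of the moves in Lemma \ref{lem:qknuth}, then $\tilde e_cw$ is defined if and only if $\tilde e_cw'$ is, and these two words are related by the move in the same position.
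\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:queer}]
By Proposition \ref{prop:max} and Lemma \ref{lem:q2}, we may assume that $L(\la)$ is sorted, and we must maximise $|\Phi_D^+|$ over its Knuth class. This can be done separately for the subword $w$ in each coset $\cA$.

If $\cA\not\subset\half\Z$, or if $w$ has positive letters, no two letters add up to zero. Descents and Knuth moves are then the ordinary ones, and the maximum is $\sum\binom{c_j}{2}$, as for $\mf{gl}(n)$. In the remaining case, apply the sequence of operators leading from $w$ to $w^+$. By Proposition \ref{prop:lec}, it maps the Knuth class of $w$ onto that of $w^+$ and preserves descents. So $w$ and $w^+$ give the same maximum.
\end{proof}

Together with Proposition \ref{prop:irving}, this gives the classification for $\fq(n)$.

\begin{cor}\label{cor:queer}
Let $\fl_\oa=\mf{gl}(n_1)\oplus\cdots\oplus\mf{gl}(n_k)$. Then $L(\la)$ lies in $\cO(\fq(n),\fp_\oa)$ if and only if $\la$ has a descent at each simple root of $\fl_\oa$. In that case its projective cover is injective if and only if $\sum_j\binom{c_j}2=\sum_i\binom{n_i}2$.
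\end{cor}

\begin{ex}
Take $n=4$ and $\fl_\oa=\mf{gl}(2)\oplus\mf{gl}(2)$. The words $(2,-1,2,-1)$ and $(1,-1,1,-1)$ have the same ordinary shape $(2,2)$. The Knuth class of the first has one further element, $(2,2,-1,-1)$. So $\ba=2$, and the projective cover is injective. The class of the second contains $(-2,2,1,-1)$, and $\ba=3$. Its projective cover is not injective.
\end{ex}

\section{Projective-injective modules: the classification}\label{sec:class}

Let $\fg$ again be an arbitrary classical Lie superalgebra. Fix $L=L(\la)$, with respect to any Borel subalgebra, and a simple ideal $\fs$ of $\fg_\oa$.

\subsection{Reduction to a simple even part}
Let $\ft$ be the centraliser of $\fs$ in $\fh_\oa$, and let $\fm$ be the centraliser of $\ft$ in $\fg$. Then $\fm_\oa=\fs\oplus\ft$, and $\ft$ is central in $\fm$. Define the ideal
$$\fk=\fm_\oa\oplus[\fs,\fm_\ob]\subset\fm .$$
Choose a generic $H'\in\ft$ which is dominant for the other simple ideals, so that its Levi subalgebra is $\fm$. Choose also a generic dominant $H''\in\fh_\oa\cap\fs$. For small $\varepsilon>0$, the element $H'+\varepsilon H''$ defines a Borel subalgebra with even part $\fb_\oa$. Let $\mu$ be the highest weight of $L$ with respect to it. This weight is computed from $\la$ by Corollary \ref{cor:odd}.

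\begin{lem}\label{lem:red}
We have $\ba_\fs(L)=\ba_\fs(L_\fk(\mu))$. Moreover, either $[\fk_\ob,\fk_\ob]\subset\ft$, or $\fk/\ft$ is isomorphic to $\mf{osp}(1|2n)$ with $n\ge1$, or to $\mf{psq}(n)$ or $\mf{spe}(n)$ with $n\ge3$.
\end{lem}
\begin{proof}
Consider the grading by $H'$. The top component of $L$ is $L_\fm(\mu)$. Every other component is a quotient of the tensor product of $L_\fm(\mu)$ with a finite-dimensional $\fm$-module. So $\ba_\fs(L)=\ba_\fs(L_\fm(\mu))$, and Lemma \ref{lem:ideal} gives the first claim.

Suppose that $[\fk_\ob,\fk_\ob]\not\subset\ft$. Then $[\fk_\ob,\fk_\ob]=\fs$ in $\fk/\ft$. An ideal of $\fk/\ft$ with non-zero even part contains $\fs$ and $[\fs,\fk_\ob]=\fk_\ob$. A purely odd ideal commutes with $\fk_\ob$, hence with $\fs$, and so is zero. Thus $\fk/\ft$ is a simple classical Lie superalgebra with simple even part. The list follows from \cite{Kac}.
\end{proof}

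For $x,y\in\fk_\ob$, let $\varphi(x,y)$ be the value of $\mu$ on the $\ft$-component of $[x,y]$. Then $L_\fk(\mu)$ is a module for the central extension of $\fk/\ft$ defined by the $\fs$-invariant symmetric form $\varphi$. Such a form vanishes for $\mf{osp}(1|2n)$. For $\mf{psq}(n)$ it is a multiple of the trace form. For $\mf{spe}(n)$, whose odd part is $S^2\C^n\oplus\Lambda^2(\C^n)^*$, it vanishes unless $n=4$, in which case it is supported on $\Lambda^2(\C^4)^*$.

\subsection{The highest weights}
We order $\C$ lexicographically, first by real and then by imaginary part.

\begin{thm}\label{thm:class}
Let $\fg$ be a classical Lie superalgebra and let $L=L(\la)\in\cO(\fg,\fp_\oa)$. The projective cover of $L$ is injective if and only if $\ba_\fs(L)=|\Phi^+(\fl\cap\fs)|$ for every simple ideal $\fs$ of $\fg_\oa$. With $\fk$, $\mu$ and $\varphi$ as above, $\ba_\fs(L)$ is given as follows.
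\begin{enumerate}
\item If $[\fk_\ob,\fk_\ob]\subset\ft$, then $\ba_\fs(L)=\ba_\fs(\mu-\omega)$. Here $\omega$ is half the sum of the positive weights of $\fk_\ob/\ker\varphi$.
\item Let $\fk/\ft=\mf{osp}(1|2n)$. Write $x=\mu+(n-\half,\dots,\half)$ in the standard coordinates of $\fs$. Put $y_i=x_i+\half$ if $x_i>0$, and $y_i=x_i-\half$ if $x_i\le0$. Then $\ba_\fs(L)=\ba_\fs(y-(n,\dots,1))$.
\item Let $\fk/\ft=\mf{psq}(n)$ and $\varphi(x,y)=\frac{2c}n\mathrm{tr}(xy)$. Take the word in $\C^n$ with sum $c$ which agrees with $\mu$ on $\fs$. Then $\ba_\fs(L)=\sum_j\binom{c_j}2$, with the $c_j$ attached to this word in Theorem \ref{thm:queer}.
\item Let $\fk/\ft=\mf{spe}(n)$ and $\varphi=0$. Extend $\mu|_\fs$ to a highest weight of $\mf{pe}(n)$, for the Borel subalgebra defined by $H''$. Use Corollary \ref{cor:odd} to pass to the Borel subalgebra with odd part $S^2\C^n$, and let $\nu$ be the result. Then $\ba_\fs(L)=\ba_\fs(\nu)$.
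\item Let $\fk/\ft=\mf{spe}(4)$ and $\varphi\ne0$. Consider pairs of weights related by
$$\mu^-=\mu^+-r(\ep_1+\ep_4),\qquad r=\begin{cases}2&\text{if }\mu^+_1\ne\mu^+_4\text{ and }\mu^+_2\ne\mu^+_3,\\1&\text{otherwise.}\end{cases}$$
Start with $\mu^+=\mu$ if $\Real(\ep_1+\ep_4)(H'')>0$, and with $\mu^-=\mu$ otherwise. Read off the set $D$, the reflections and the Knuth moves by the rules for $\mf{sl}(4)$, using $\mu^-$ for $\alpha_1,\alpha_2$ and $\mu^+$ for $\alpha_2,\alpha_3$. Sort the pair by reflections. Then $\ba_\fs(L)$ is the largest value of $|\Phi_D^+|$ reached by at most two Knuth moves.
\end{enumerate}
\end{thm}

\begin{proof}
The criterion is Proposition \ref{prop:irving}. By Lemma \ref{lem:red}, the five cases are exhaustive, and we may replace $L$ with $L_\fk(\mu)$. Case (1) follows from Lemma \ref{lem:cliff}. In case (3), $L_\fk(\mu)$ is a simple highest weight module for the ideal $\mf{sq}(n)\subset\fq(n)$, on which the identity matrix acts by $c$. So Lemma \ref{lem:ideal} and Theorem \ref{thm:queer} apply. In case (4), Lemma \ref{lem:ideal} allows us to replace $\mf{spe}(n)$ with $\mf{pe}(n)$. For the latter, the construction preceding Lemma \ref{lem:red} gives $\fm=\mf{gl}(n)$ and the stated Borel subalgebra. So the claim follows from case (1).

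\emph{Case (2).} We may take $\fk=\mf{osp}(1|2n)$. Label Verma and simple modules by their $\rho$-shifted highest weights, writing $M(x),L(x)$ for $\fk$ and $M_0(y),L_0(y)$ for $\fs$. For both algebras, two labels give the same central character if and only if they differ by a signed permutation \cite[Chapter 13]{Mu}. For $v\in\C^n$ put $\|v\|=\sum_i\max(v_i,-v_i)$. This is invariant under signed permutations, and $\|y\|=\|x\|+n/2$.

The module $\Ind M_0(y)$ has a flag with quotients $M(y+\xi)$, where $\xi\in\{\pm\half\}^n$. The equality $\|y+\xi\|=\|x\|$ holds only for $y+\xi=x$. So the summand of $\Ind M_0(y)$ with the central character of $x$ is $M(x)$. The corresponding summand $N$ of $\Ind L_0(y)$ is therefore a quotient of $M(x)$.

The module $\Res M(x)$ has a flag with quotients $M_0(x+\xi)$, with the lower weights towards the top. The equality $\|x+\xi\|=\|y\|$ forces $x_i+\xi_i=y_i$ whenever $x_i\ne0$. Among these weights $y$ is the lowest. Hence $\Res M(x)$ maps onto $M_0(y)$, and so onto $L_0(y)$. By adjunction and \eqref{eq:BF}, we get $N\ne0$. Thus $\Ind L_0(y)$ maps onto $L(x)$, up to parity, and $L_0(y)\subset\Res L(x)$. Now apply \eqref{eq:sub}.

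\emph{Case (5).} The odd roots are $2\ep_i$ and $\pm(\ep_i+\ep_j)$. None of them vanishes on $H^+=\mathrm{diag}(3,-1,-1,-1)$ or on $H^-=\mathrm{diag}(1,1,1,-3)$. So these two elements define purely even Levi subalgebras, with simple roots $\alpha_2,\alpha_3$ and $\alpha_1,\alpha_2$ respectively. Let $\mu^\pm$ be the highest weight for the Borel subalgebra defined by a dominant perturbation of $H^\pm$. By Lemma \ref{lem:levi}, the set $D$ and the moves are read off from $\mu^\pm$ as stated.

The only walls inside the dominant chamber are those of $2\ep_2$, $2\ep_3$ and $\ep_1+\ep_4$. Crossing the first two does not change highest weights, since $-2\ep_i$ is not a root. For $\gamma=\ep_1+\ep_4$, each of $\fk^{\pm\gamma}$ has a basis consisting of one symmetric and one skew-symmetric matrix. Up to signs and ordering, the pairing in Corollary \ref{cor:odd} has matrix
$$\begin{pmatrix}\mu^+_1-\mu^+_4&0\\ t&\mu^+_2-\mu^+_3\end{pmatrix},$$
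where $t\ne0$ because $\varphi\ne0$. Its rank is $r$. The claim now follows from Proposition \ref{prop:max}. Two moves suffice, by the proof of that proposition, because a Knuth class for $\mf{sl}(4)$ has at most three elements.
\end{proof}

\begin{rem}
The hypothesis $L\in\cO(\fg,\fp_\oa)$ can be tested in the same way. For a simple root $\alpha$ of $\fl_\oa$, use Corollary \ref{cor:odd} to pass to a Borel subalgebra contained in a parabolic subalgebra whose Levi subalgebra has even roots $\pm\alpha$. Then $L$ is $\alpha$-finite if and only if its top component has $\ba_{\mf{sl}(2)}=1$.
\end{rem}

\begin{ex}
For a basic Lie superalgebra, only case (1) with $\fk_\ob=0$ and case (2) occur. The resulting Gelfand--Kirillov dimensions were obtained by Jiang \cite{Ji} for the algebras considered there.

For instance, take $\fg=\mf{osp}(M|2n)$ with $M\ge3$ and $m=\lfloor M/2\rfloor$. Write $\la+\rho=\sum a_i\delta_i+\sum b_j\ep_j$, for the Borel subalgebra in which the $\delta_i$ precede the $\ep_j$. For $i=n,\dots,1$, and for each $i$ for $j=1,\dots,m$, replace $(a_i,b_j)$ by $(a_i+1,b_j-1)$ whenever $a_i+b_j=0$. If $M$ is odd, modify the resulting $a$ as in case (2). The projective cover of $L(\la)$ is injective if and only if the same holds for the simple $\mf{sp}(2n)\oplus\mf{so}(M)$-module whose $\rho$-shifted highest weight consists of the new $a$ and the original $b$.
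\end{ex}

\begin{ex}
Let $\fg=\fs\oplus\fs\xi\oplus\C z$ be the central extension of a Takiff superalgebra, with $[x\xi,y\xi]=(x,y)z$ for the Killing form. By case (1), the projective cover of $L(\la)$ is injective if and only if that of $L_\fs(\nu)$ is. Here $\nu=\la$ if $\la(z)=0$, and $\nu=\la-\rho(\fb_\oa)$ otherwise.
\end{ex}

\end{document}
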